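\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[text={14cm,21cm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\title[Neumann and Steklov eigenvalues of convex bodies]{Failure of the Neumann--Steklov inequality for convex bodies in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrot and Michetti conjectured that convex plane domains satisfy $|\partial\Omega|\sigma_1\le|\Omega|\mu_1$, where $\sigma_k$ and $\mu_k$ are the Steklov and Neumann eigenvalues. We prove that this inequality is false in every dimension $d\ge3$. In $\R^3$ a thin octahedron violates it for any prescribed finite number of indices. We also show that $|\partial\Omega|\sigma_k\le C_d|\Omega|\mu_k$ for all $k$ and all convex domains, where the best constant lies between $d/\pi^2$ and $1728\,d^3$. For collapsing domains its order is exactly $d$.
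\end{abstract}

\maketitle

\section{Introduction}

We compare two spectra attached to a bounded convex domain $\Omega\subset\R^d$, $d\ge2$. The Neumann problem
\begin{equation}\label{neumann}
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
describes the vibrations of a free membrane whose mass is uniformly distributed in $\Omega$. The Steklov problem
\begin{equation}\label{steklov}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_nu=\sigma u&\text{on }\partial\Omega,
\end{cases}
\end{equation}
describes the same membrane when its mass is uniformly distributed on $\partial\Omega$. Here $n$ is the outer unit normal. We write the eigenvalues, with multiplicity, as
$$0=\mu_0<\mu_1\le\mu_2\le\dots,\qquad 0=\sigma_0<\sigma_1\le\sigma_2\le\dots$$
Giving both membranes the same total mass leads to the scale invariant ratio
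\begin{equation}\label{defF}
F_k(\Omega)=\frac{|\Omega|\,\mu_k(\Omega)}{|\partial\Omega|\,\sigma_k(\Omega)},\qquad k\ge1,
\end{equation}
where $|\Omega|$ is the volume and $|\partial\Omega|$ the surface area. One may expect that moving the mass of a convex body to its boundary spreads it out and lowers the frequencies, so that $F_k\ge1$. We call this the Neumann--Steklov inequality.

\subsection{Previous results}
Each of the two problems is a limit of the other. Steklov eigenvalues arise from Neumann eigenvalues when the mass concentrates near the boundary \cite{LP}, and Neumann eigenvalues arise from Steklov eigenvalues of finely perforated domains \cite{GHL}. Lower bounds for $\sigma_k$ in terms of $\mu_k$ go back to Kuttler and Sigillito \cite{KS} and were extended in \cite{HS}. A general account of the Steklov problem is given in \cite{CGGS}.

The closest work to ours is that of Henrot and Michetti \cite{HM}, who studied $F_1$ in the plane. They showed that it takes arbitrarily small and arbitrarily large values on Lipschitz domains, whereas
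$$\frac{\pi^2}{6\sqrt[3]{18}}\le F_1(\Omega)\le9.04$$
on convex ones. For convex domains collapsing to a segment they identified the limit of $F_1$ as a quotient of two Sturm--Liouville eigenvalues, and proved that this limit is at least $\pi^2/12$. Thin rectangles give the limit $1$, and they conjectured that $F_1\ge1$ for every convex plane domain. To our knowledge it had not been decided whether this inequality extends to convex bodies of higher dimension.

\subsection{Main results}
We answer this question in the negative in every dimension $d\ge3$. Consider the octahedron
$$\Omega_\eps=\operatorname{int}\operatorname{conv}\{(\pm1,0,\pm\eps^2),\ (0,\pm\eps,0)\}\subset\R^3,$$
with all choices of signs. Theorem \ref{thm-octa} states that, given $N$, for all sufficiently small $\eps$
$$|\Omega_\eps|\,\mu_k(\Omega_\eps)<|\partial\Omega_\eps|\,\sigma_k(\Omega_\eps),\qquad k=1,\dots,N.$$
The same holds in $\R^d$ for the product of $\Omega_\eps$ with a small cube. These polytopes are symmetric with respect to every coordinate hyperplane.

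The reason is the presence of two scales of thinness. The volume of $\Omega_\eps$ is distributed along the long axis according to the area of the cross-sections. Its surface area is distributed, in the limit, according to their width. The quotient of the two is the mean thickness of a section, and it increases towards the tips. So in this body the volume is more spread out than the surface.

We then estimate how far the inequality can fail. Theorem \ref{thm-simplex} provides collapsing simplices in $\R^d$ with
$$\limsup_{\eps\to0}F_k\le\frac{\big[(\frac{d-2}{2})^{2/3}+(\pi(k+1))^{2/3}\big]^3}{d\,k\,(k+d-2)}.$$
The right-hand side tends to $1/(4k)$ as $d\to\infty$, and to $\pi^2/d$ as $k\to\infty$. In the opposite direction, if $r$ denotes the inradius, Theorem \ref{thm-lower} gives for every convex domain and every $k$
$$F_k\ge\frac{1-2r\sqrt{\mu_k}}{d},\qquad
F_k\ge\frac{\max\{1,4r\sqrt{\mu_k}\}^{\frac{d-2}{d-1}}}{1728\,d^3}.$$
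By the first bound, the order $1/d$ is optimal for collapsing domains. By the second, $F_k(\Omega)\to\infty$ as $k\to\infty$ for each fixed $\Omega$ when $d\ge3$, so no single body violates the inequality for all $k$.

We stress that the planar conjecture of \cite{HM} is not settled here. For domains which do not collapse, our bounds also leave a gap between $d^{-3}$ and $d^{-1}$.

\subsection{Outline of the paper}
In Section \ref{sec-thin} we write both eigenvalue problems for a thin body on a fixed domain. Section \ref{sec-frame} contains the inequalities used later. In Section \ref{sec-1d} we pass to one-dimensional problems and analyze those given by the octahedron and the simplex. Upper bounds for the Steklov eigenvalues of a general convex domain are obtained in Section \ref{sec-est}. The three theorems are stated and proved in Section \ref{sec-main}.

\section{Eigenvalue problems on thin convex bodies}\label{sec-thin}

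Throughout, a convex domain is a nonempty, bounded, open and convex set. We put
$$s_k(\Omega)=\frac{|\partial\Omega|}{|\Omega|}\,\sigma_k(\Omega),\qquad\text{so that}\qquad F_k=\frac{\mu_k}{s_k}.$$
Denoting averages by $\fint$, the min-max principle reads
\begin{equation}\label{minmax}
\mu_k=\min_E\max_{v\in E\setminus\{0\}}\frac{\fint_\Omega|\nabla v|^2}{\fint_\Omega v^2},\qquad
s_k=\min_E\max_{v\in E\setminus\{0\}}\frac{\fint_\Omega|\nabla v|^2}{\fint_{\partial\Omega}v^2}.
\end{equation}
Here $E$ runs over the subspaces of $H^1(\Omega)$ of dimension $k+1$. In the second formula the trace is required to be injective on $E$.

\subsection{Rescaled problems}
Let $d\ge3$, and write the points of $\R^d$ as $(x,y,z)\in\R\times\R^{d-2}\times\R$. Given a convex domain $K$ and $0<\eps\le1$, we set
\begin{equation}\label{scaling}
K_\eps=A_\eps K,\qquad A_\eps(x,y,z)=(x,\eps y,\eps^2z).
\end{equation}
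If $v\in H^1(K_\eps)$ and $f=v\circ A_\eps$, then
\begin{equation}\label{energy}
\fint_{K_\eps}|\nabla v|^2=\mathcal E_\eps(f):=\fint_K\Big((\partial_xf)^2+\frac{|\nabla_yf|^2}{\eps^2}+\frac{(\partial_zf)^2}{\eps^4}\Big).
\end{equation}
Let $n=(n_x,n_y,n_z)$ be the normal to $\partial K$. The map $A_\eps$ multiplies the surface element by $\det A_\eps\,|A_\eps^{-1}n|$. Hence
\begin{equation}\label{beta}
\fint_{\partial K_\eps}v^2=\int_{\partial K}f^2\,d\beta_\eps,\qquad
d\beta_\eps=\frac{w_\eps\,dS}{\int_{\partial K}w_\eps\,dS},
\end{equation}
where $w_\eps=(\eps^4n_x^2+\eps^2|n_y|^2+n_z^2)^{1/2}$. We define $\beta_0$ by the same formula. Since $0\le w_\eps-|n_z|\le\eps$, the density of $\beta_\eps$ converges uniformly to that of $\beta_0$.

Let $I$ be the projection of $K$ on the $x$-axis, and let $K'$ be its projection on the $(x,y)$-space. We introduce two probability densities on $I$,
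\begin{equation}\label{profiles}
h(x)=\frac{\cH^{d-1}\{(y,z):(x,y,z)\in K\}}{|K|},\qquad
\rho(x)=\frac{\cH^{d-2}\{y:(x,y)\in K'\}}{|K'|}.
\end{equation}
They are continuous and positive in $I$. Each line parallel to the $z$-axis which meets $K$ crosses $\partial K$ twice. Thus the area formula gives $\int_{\partial K}\varphi(x,y)|n_z|\,dS=2\int_{K'}\varphi$. It follows that
\begin{equation}\label{marginals}
\fint_K\varphi(x)=\int_I\varphi\,h\,dx,\qquad\int_{\partial K}\varphi(x)\,d\beta_0=\int_I\varphi\,\rho\,dx
\end{equation}
for nonnegative measurable $\varphi$, and then for integrable $\varphi$.

\section{Functional framework}\label{sec-frame}

\subsection{Weighted spaces on an interval}
With $h$ as in \eqref{profiles}, let
$$\cV=\Big\{g\in H^1_{\rm loc}(I):\ \int_I(g^2+g'^2)\,h\,dx<\infty\Big\}.$$
Since the sections of $K$ are connected, $\cV$ is the space of those elements of $H^1(K)$ whose derivatives in $y$ and $z$ vanish. For the simplex we shall need the classical spectrum of a Jacobi operator, in the following form.

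\begin{lemma}\label{lem-jacobi}
Let $m,k\ge1$ be integers. Let $G\subset H^1_{\rm loc}(0,1)$ be a space of dimension $k+1$ whose elements satisfy $\int_0^1\big(x^mg^2+x^m(1-x)g'^2\big)dx<\infty$. Then some nonzero $g\in G$ satisfies
$$\int_0^1x^m(1-x)g'^2\,dx\ge k(k+m)\int_0^1x^mg^2\,dx.$$
\end{lemma}

\begin{proof}
For $g\in G$ and $0<\eta<1/2$, integration by parts gives
$$m\int_\eta^{1/2}x^{m-1}g^2\,dx\le2^{-m}g(1/2)^2+2\int_0^{1/2}x^m|gg'|\,dx.$$
Therefore $g\in L^2(x^{m-1}dx)$. In particular $x^m(1-x)g(x)\to0$ along a sequence tending to $0$, and along a sequence tending to $1$.

Let $(p_j)_{j\ge0}$ be the orthonormal polynomials of $L^2((0,1),x^{m-1}dx)$. They form a basis, and
$$-\big(x^m(1-x)p_j'\big)'=\lambda_jx^{m-1}p_j,\qquad\lambda_j=j(j+m).$$
Put $a(f,g)=\int_0^1x^m(1-x)f'g'\,dx$ and $c_j=\int_0^1x^{m-1}gp_j\,dx$. Integrating by parts along the above sequences, we find $a(g,p_j)=\lambda_jc_j$. In the same way $a(p_i,p_j)=\lambda_j\delta_{ij}$. Bessel's inequality for the form $a$ then gives $a(g,g)\ge\sum_j\lambda_jc_j^2$.

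Choose $g\in G\setminus\{0\}$ with $c_0=\dots=c_{k-1}=0$. Then
\[a(g,g)\ge\lambda_k\int_0^1x^{m-1}g^2\,dx\ge\lambda_k\int_0^1x^mg^2\,dx.\qedhere\]
\end{proof}

\subsection{Inequalities on convex domains}
We use the Payne--Weinberger inequality \cite{PW,Be}: if $U\subset\R^d$ is a convex domain and $v\in H^1(U)$ has zero mean, then
\begin{equation}\label{PW}
\int_U|\nabla v|^2\ge\frac{\pi^2}{(\operatorname{diam}U)^2}\int_Uv^2.
\end{equation}
The next lemma comes from the decomposition of a polytope into normal segments. This is the device behind the classical inradius bound for Dirichlet eigenvalues \cite{Pr}.

\begin{lemma}\label{lem-inradius}
Let $\Omega\subset\R^d$ be a convex domain with inradius $r$. For every $v\in H^1(\Omega)$,
\begin{equation}\label{robin}
\int_\Omega v^2\le r\int_{\partial\Omega}v^2+2r\int_\Omega|v||\nabla v|.
\end{equation}
Moreover,
\begin{equation}\label{volper}
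|\Omega|\le r|\partial\Omega|\le d\,|\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v\in C^\infty(\R^d)$. For such $v$ all the terms of \eqref{robin} are continuous under Hausdorff convergence of convex domains, so we may assume that $\Omega$ is a polytope.

Assign each point of $\Omega$ to its nearest facet. Up to a null set, the points assigned to a facet $\Gamma$ with outer normal $n$ form a region $\{p-tn:\ p\in\Gamma,\ 0<t<\ell(p)\}$, where $\ell(p)\le r$. The function $\varphi(t)=v(p-tn)$ satisfies
$$\int_0^{\ell(p)}\varphi^2\,dt\le r\,\varphi(0)^2+2r\int_0^{\ell(p)}|\varphi\varphi'|\,dt.$$
Integrating in $p$ and adding over the facets proves \eqref{robin}.

The choice $v=1$ gives the first inequality of \eqref{volper}. For the second, place the origin at the center of an inscribed ball. Then $X\cdot n\ge r$ at almost every $X\in\partial\Omega$, and $d\,|\Omega|=\int_{\partial\Omega}X\cdot n\,dS$.
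\end{proof}

\section{One-dimensional approximations}\label{sec-1d}

The following proposition is an analogue, with two scales of thinness, of the planar limits in \cite[Section 3]{HM}, and its proof follows the same compactness method. In the plane the mass of the limiting Steklov problem is uniform. Here it is the second profile $\rho$.

\begin{proposition}\label{prop-reduction}
Let $K\subset\R^d$, $d\ge3$, be a convex domain and let $k\ge1$.
\begin{enumerate}
\item For every subspace $G\subset\cV$ of dimension $k+1$ and every $\eps\in(0,1]$,
\begin{equation}\label{upperN}
\mu_k(K_\eps)\le\max_{g\in G\setminus\{0\}}\frac{\int_Ig'^2h\,dx}{\int_Ig^2h\,dx}.
\end{equation}
\item If $S=\liminf_{\eps\to0}s_k(K_\eps)$ is finite, there is a subspace $G\subset\cV\cap L^2(\rho\,dx)$ of dimension $k+1$ such that
\begin{equation}\label{lowerS}
\int_Ig'^2h\,dx\le S\int_Ig^2\rho\,dx\qquad\text{for all }g\in G.
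\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{minmax}, \eqref{energy} and \eqref{marginals}, by testing with functions of $x$ alone.

For the second, take a sequence $\eps\to0$ along which $s_k(K_\eps)\to S$. Pulling back the first $k+1$ Steklov eigenfunctions of $K_\eps$, we obtain $f_0^\eps,\dots,f_k^\eps\in H^1(K)$ which are orthonormal in $L^2(\beta_\eps)$ and satisfy
\begin{equation}\label{span}
\mathcal E_\eps\Big(\sum_{i=0}^kc_if_i^\eps\Big)\le s_k(K_\eps)\,|c|^2\qquad\text{for all }c\in\R^{k+1}.
\end{equation}
In particular their gradients are bounded in $L^2(K)$. By the Poincar\'e and trace inequalities on the fixed domain $K$, the functions $f_i^\eps-\fint_Kf_i^\eps$ are bounded in $H^1(K)$ and in $L^2(\partial K)$. The densities of the probability measures $\beta_\eps$ are uniformly bounded, and $\|f_i^\eps\|_{L^2(\beta_\eps)}=1$. Hence the averages $\fint_Kf_i^\eps$ are bounded too.

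After extracting a subsequence, $f_i^\eps$ converges to some $g_i$ weakly in $H^1(K)$ and strongly in $L^2(\partial K)$. By \eqref{energy} and \eqref{span}, the derivatives of $g_i$ in $y$ and $z$ vanish, so $g_i\in\cV$. Since the densities of $\beta_\eps$ converge uniformly, the traces of $g_0,\dots,g_k$ are orthonormal in $L^2(\beta_0)$.

Each $g_i$ is continuous in $I$, so its trace is $g_i(x)$ on the part of $\partial K$ lying over $I$. The rest of $\partial K$ is contained in two hyperplanes $\{x=\text{const}\}$ and has zero $\beta_0$-measure. By \eqref{marginals}, the $g_i$ are thus orthonormal in $L^2(\rho\,dx)$. Finally, weak lower semicontinuity in \eqref{span} gives
$$\int_I\Big(\sum_ic_ig_i'\Big)^2h\,dx\le S|c|^2.$$
This is \eqref{lowerS} for the span $G$ of the $g_i$.
\end{proof}

Testing \eqref{upperN} with polynomials shows that $\mu_k(K_\eps)$ is bounded independently of $\eps$. Consequently $F_k(K_\eps)\to0$ if $S=\infty$, and only the case $S<\infty$ has to be considered in the applications below.

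\subsection{The octahedron}
Let
\begin{equation}\label{octa}
O=\big\{(x,y,z):\ \max\{|x|,|z|\}+|y_1|<1,\quad|y_j|<1\ \text{ for }2\le j\le d-2\big\}.
\end{equation}
For $d=3$, the set $O_\eps$ is the octahedron of the introduction. The section of $O$ at $x\in(-1,1)$ is described by $|y_1|<1-|x|$ and $|z|<1-|y_1|$. Its measure is
$$2^{d-3}\int_{|y_1|<1-|x|}2(1-|y_1|)\,dy_1=2^{d-2}(1-x^2),$$
and its projection on the $y$-space has measure $2^{d-2}(1-|x|)$. Therefore, in every dimension,
\begin{equation}\label{octaprofiles}
I=(-1,1),\qquad h(x)=\tfrac34(1-x^2),\qquad\rho(x)=1-|x|.
\end{equation}

We compare the two limit problems by the standard method of transplanting test functions with the monotone map between two probability measures. Let $\Phi:I\to I$ be the increasing $C^1$ diffeomorphism defined by
\begin{equation}\label{transport}
h(\Phi(x))\,\Phi'(x)=\rho(x).
\end{equation}

\begin{lemma}\label{lem-transport}
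For the profiles \eqref{octaprofiles} one has $h(\Phi(x))^2<h(x)\rho(x)$ for every $x\in I$.
\end{lemma}

\begin{proof}
Since $h$ and $\rho$ are even, $\Phi$ is odd, and we may assume $0\le x<1$. Put $s=1-x$ and $t=1-\Phi(x)$, both in $(0,1]$. The identity $\int_x^1\rho=\int_{\Phi(x)}^1h$ becomes
$$s^2=\tfrac12t^2(3-t).$$
In particular $s<\sqrt{3/2}\,t<\tfrac54t$. We have
$$h(x)\rho(x)=\tfrac34s^2(2-s)=\tfrac38t^2(3-t)(2-s),\qquad h(\Phi(x))^2=\tfrac9{16}t^2(2-t)^2.$$
It follows that
\begin{align*}
h(x)\rho(x)-h(\Phi(x))^2
&>\tfrac3{16}t^2\Big(2(3-t)\big(2-\tfrac54t\big)-3(2-t)^2\Big)\\
&=\tfrac3{32}t^3(1-t)\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{The simplex}
Let $m=d-2$, let $\Sigma\subset\R^m$ be an open simplex, and set
\begin{equation}\label{simplex}
T=\{(x,y,z):\ 0<x<1,\ y\in x\Sigma,\ 0<z<1-x\}.
\end{equation}
This is the open simplex of $\R^d$ with vertices $(0,0,0)$, $(0,0,1)$ and $(1,v,0)$, where $v$ runs over the vertices of $\Sigma$. Its profiles on $I=(0,1)$ are
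\begin{equation}\label{simplexprofiles}
h(x)=(m+1)(m+2)\,x^m(1-x),\qquad\rho(x)=(m+1)\,x^m.
\end{equation}

\begin{proposition}\label{prop-simplex}
For $d\ge3$, $k\ge1$ and $0<\eps\le1$,
\begin{equation}\label{simplexN}
\mu_k(T_\eps)\le\Big[\big(\tfrac m2\big)^{2/3}+\big(\pi(k+1)\big)^{2/3}\Big]^3.
\end{equation}
Moreover,
\begin{equation}\label{simplexS}
\liminf_{\eps\to0}s_k(T_\eps)\ge d\,k\,(k+m).
\end{equation}
\end{proposition}

\begin{proof}
Fix $a\in(0,1)$. For $q\in C_c^\infty(a,1)$, the function $g=q/\sqrt h$ belongs to $\cV$, and
$$\int_Ig^2h\,dx=\int_Iq^2\,dx,\qquad\int_Ig'^2h\,dx=\int_I(q'^2+Vq^2)\,dx,$$
where
$$V=\frac{(\sqrt h)''}{\sqrt h}=\frac{m(m-2)}{4x^2}-\frac{m}{2x(1-x)}-\frac1{4(1-x)^2}\le\frac{m^2}{4a^2}\qquad\text{on }(a,1).$$
We apply \eqref{upperN} and take the infimum over the subspaces of $C_c^\infty(a,1)$ of dimension $k+1$. The Dirichlet eigenvalues of $(a,1)$ then give
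$$\mu_k(T_\eps)\le\frac{m^2}{4a^2}+\frac{\pi^2(k+1)^2}{(1-a)^2}.$$
The minimum of $A/a^2+B/(1-a)^2$ over $0<a<1$ is $(A^{1/3}+B^{1/3})^3$, which proves \eqref{simplexN}.

Let $S$ be the left-hand side of \eqref{simplexS}, and assume that it is finite. By \eqref{simplexprofiles}, the space $G$ of Proposition \ref{prop-reduction}(2) satisfies
$$(m+2)\int_0^1x^m(1-x)g'^2\,dx\le S\int_0^1x^mg^2\,dx<\infty\qquad\text{for all }g\in G.$$
Lemma \ref{lem-jacobi} yields $S\ge(m+2)k(k+m)$, and $m+2=d$.
\end{proof}

\section{Upper estimates for the Steklov eigenvalues}\label{sec-est}

In this section $\Omega\subset\R^d$, $d\ge2$, is an arbitrary convex domain with inradius $r$. We fix $k\ge1$, write $\mu=\mu_k(\Omega)$, and denote by $E_k$ the span of the first $k+1$ Neumann eigenfunctions. Thus
\begin{equation}\label{band}
\int_\Omega|\nabla v|^2\le\mu\int_\Omega v^2\qquad\text{for all }v\in E_k.
\end{equation}
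When the wavelength $\mu^{-1/2}$ is large compared with $r$, the elements of $E_k$ can be used directly in the Steklov problem.

\begin{proposition}\label{prop-low}
If $2r\sqrt\mu<1$, then
$$\sigma_k(\Omega)\le\frac{r\mu}{1-2r\sqrt\mu}.$$
\end{proposition}

\begin{proof}
By \eqref{robin}, \eqref{band} and the Cauchy--Schwarz inequality,
$$(1-2r\sqrt\mu)\int_\Omega v^2\le r\int_{\partial\Omega}v^2\qquad\text{for all }v\in E_k.$$
In particular the trace is injective on $E_k$. The conclusion follows from \eqref{band} and the min-max principle.
\end{proof}

At shorter wavelengths we use disjointly supported test functions, a standard method for the Steklov problem (see \cite{CEG}). We denote by $\omega_d$ the volume of the unit ball.

\begin{proposition}\label{prop-high}
If $4r\sqrt\mu\ge1$, then
$$\sigma_k(\Omega)\le432\,d^2\,r\mu\,(r\sqrt\mu)^{-\frac{d-2}{d-1}}.$$
\end{proposition}

\begin{proof}
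We first bound $k$ in terms of $\mu$. Let $\ell=\mu^{-1/2}\le4r$, and take a maximal $\ell$-separated subset of $\Omega$. Its Voronoi cells in $\Omega$ are convex and have diameter at most $2\ell$. If there were at most $k$ cells, some nonzero $v\in E_k$ would have zero mean on each of them. Then \eqref{PW} would give $\int_\Omega|\nabla v|^2\ge\frac{\pi^2}{4}\mu\int_\Omega v^2$, contradicting \eqref{band}. So there are at least $k+1$ points.

The open balls of radius $\ell/2$ around these points are disjoint. If the origin is the center of an inscribed ball, they lie in $\Omega+B(0,2r)\subset3\Omega$. Comparing volumes and using \eqref{volper}, we get
\begin{equation}\label{count}
(k+1)\,\omega_d\le6^d\,|\Omega|\,\mu^{d/2}\le6^d\,r\,|\partial\Omega|\,\mu^{d/2}.
\end{equation}

We now construct the test functions. Define $\delta>0$ by
\begin{equation}\label{delta}
(k+1)\,d\,\omega_d\,(2\delta)^{d-1}=|\partial\Omega|.
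\end{equation}
Surface area is monotone under inclusion of convex sets. Hence an open ball of radius $2\delta$ contains a part of $\partial\Omega$ of area at most $d\,\omega_d(2\delta)^{d-1}$. A maximal $2\delta$-separated subset of $\partial\Omega$ therefore has at least $k+1$ points.

Let $p$ be one of them, and put $W(t)=|\Omega\cap B(p,t)|$. By convexity, $W(t)/t^d$ is nonincreasing. With $\delta'=(1-1/d)\delta$ this gives
\begin{equation}\label{doubling}
W(\delta)\le(1-1/d)^{-d}\,W(\delta')\le4W(\delta').
\end{equation}
We also have
\begin{equation}\label{shadow}
W(t)\le t\,\cH^{d-1}\big(\partial\Omega\cap B(p,t)\big).
\end{equation}
To see this, fix a supporting hyperplane $\Pi$ at $p$. The perpendicular segment from a point of $\Omega\cap B(p,t)$ to $\Pi$ stays in $B(p,t)$ and meets $\partial\Omega$. So the projection of $\Omega\cap B(p,t)$ on $\Pi$ is contained in that of $\partial\Omega\cap B(p,t)$. Its fibers have length at most $t$, and \eqref{shadow} follows.

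Let $v_p$ be equal to $1$ in $B(p,\delta')$, equal to $0$ outside $B(p,\delta)$, and affine in the distance to $p$ in between. By \eqref{doubling} and \eqref{shadow},
$$\int_\Omega|\nabla v_p|^2=\frac{d^2}{\delta^2}\big(W(\delta)-W(\delta')\big)\le\frac{3d^2}{\delta^2}\,W(\delta'),\qquad
\int_{\partial\Omega}v_p^2\ge\frac{W(\delta')}{\delta}.$$
The balls $B(p,\delta)$ are disjoint, so the min-max principle gives $\sigma_k\le3d^2/\delta$. Inserting \eqref{delta} and \eqref{count}, we obtain
$$\sigma_k\le6d^2\big(d\,6^d\,r\,\mu^{d/2}\big)^{\frac1{d-1}}.$$
To conclude, note that $(d\,6^d)^{1/(d-1)}=6\,(6d)^{1/(d-1)}\le72$ for $d\ge2$, and that
\[\big(r\mu^{d/2}\big)^{\frac1{d-1}}=r\mu\,(r\sqrt\mu)^{-\frac{d-2}{d-1}}.\qedhere\]
\end{proof}

\section{Comparison of the normalized eigenvalues}\label{sec-main}

\subsection{Failure of the inequality}
We begin with the counterexample, which works for all indices and all dimensions $d\ge3$.

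\begin{theorem}\label{thm-octa}
Let $d\ge3$, and let $O_\eps\subset\R^d$ be the convex polytope defined by \eqref{octa} and \eqref{scaling}. For every $k\ge1$,
$$\limsup_{\eps\to0}F_k(O_\eps)<1.$$
Consequently, for every $N$ there is $\eps_N>0$ such that
$$|O_\eps|\,\mu_k(O_\eps)<|\partial O_\eps|\,\sigma_k(O_\eps)\qquad\text{for }1\le k\le N\text{ and }0<\eps<\eps_N.$$
\end{theorem}

\begin{proof}
Let $S=\liminf_{\eps\to0}s_k(O_\eps)$. As noted after Proposition \ref{prop-reduction}, we may assume $S<\infty$. Let $G$ be the space given by part (2) of that proposition.

For $g\in G$ put $\tilde g=g\circ\Phi^{-1}$. Changing variables and using \eqref{transport}, we get
$$\int_I\tilde g^2h\,dx=\int_Ig^2\rho\,dx,\qquad
\int_I\tilde g'^2h\,dx=\int_Ig'^2\,\frac{h(\Phi)}{\Phi'}\,dx=\int_Ig'^2\,\frac{h(\Phi)^2}{\rho}\,dx.$$
By Lemma \ref{lem-transport}, the last integral is at most $\int_Ig'^2h\,dx$, and it is strictly smaller unless $g$ is constant. Hence the functions $\tilde g$ form a subspace of $\cV$ of dimension $k+1$. Set
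$$M=\max_{g\in G\setminus\{0\}}\frac{\int_I\tilde g'^2h\,dx}{\int_I\tilde g^2h\,dx}.$$
Since $\dim G\ge2$, we have $M>0$, and the maximum is attained at a nonconstant function $g_*$. By \eqref{lowerS},
$$M<\frac{\int_Ig_*'^2h\,dx}{\int_Ig_*^2\rho\,dx}\le S.$$
On the other hand, \eqref{upperN} gives $\mu_k(O_\eps)\le M$ for every $\eps$. Therefore $\limsup_{\eps\to0}F_k(O_\eps)\le M/S<1$.
\end{proof}

In high dimension the failure is much stronger, and it occurs for simplices.

\begin{theorem}\label{thm-simplex}
Let $d\ge3$, and let $T_\eps\subset\R^d$ be the simplex defined by \eqref{simplex} and \eqref{scaling}. For every $k\ge1$,
\begin{equation}\label{simplexF}
\limsup_{\eps\to0}F_k(T_\eps)\le\frac{\big[(\frac{d-2}{2})^{2/3}+(\pi(k+1))^{2/3}\big]^3}{d\,k\,(k+d-2)}.
\end{equation}
In particular, with the infima taken over convex domains $\Omega\subset\R^d$,
$$\limsup_{d\to\infty}\ \inf_\Omega F_k(\Omega)\le\frac1{4k},\qquad\inf_{k\ge1}\ \inf_\Omega F_k(\Omega)\le\frac{\pi^2}{d}.$$
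\end{theorem}

\begin{proof}
Dividing \eqref{simplexN} by \eqref{simplexS} gives \eqref{simplexF}. The two consequences follow by letting $d\to\infty$ with $k$ fixed, and $k\to\infty$ with $d$ fixed.
\end{proof}

\subsection{The inequality with a dimensional constant}
Our last result bounds the loss from the other side, uniformly in the index and in the shape.

\begin{theorem}\label{thm-lower}
Let $\Omega\subset\R^d$, $d\ge2$, be a convex domain with inradius $r$. For every $k\ge1$,
\begin{equation}\label{lower1}
F_k(\Omega)\ge\frac{1-2r\sqrt{\mu_k}}{d}
\end{equation}
and
\begin{equation}\label{lower2}
F_k(\Omega)\ge\frac{\max\{1,4r\sqrt{\mu_k}\}^{\frac{d-2}{d-1}}}{1728\,d^3}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{volper} we have $F_k\ge r\mu_k/(d\,\sigma_k)$. If $2r\sqrt{\mu_k}<1$, then \eqref{lower1} follows from Proposition \ref{prop-low}. Otherwise it is trivial.

If $4r\sqrt{\mu_k}\le1$, then \eqref{lower1} gives $F_k\ge1/(2d)$, which implies \eqref{lower2}. If $4r\sqrt{\mu_k}\ge1$, then Proposition \ref{prop-high} gives
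\[F_k\ge\frac{(r\sqrt{\mu_k})^{\frac{d-2}{d-1}}}{432\,d^3}\ge\frac{(4r\sqrt{\mu_k})^{\frac{d-2}{d-1}}}{1728\,d^3}.\qedhere\]
\end{proof}

\begin{remark}
For $d\ge3$, let $C_d$ be the least constant such that $|\partial\Omega|\sigma_k\le C_d|\Omega|\mu_k$ for all $k\ge1$ and all convex domains in $\R^d$. The three theorems give
$$C_d>1,\qquad\frac{d}{\pi^2}\le C_d\le1728\,d^3.$$
Since $\mu_k\to\infty$, estimate \eqref{lower2} also shows that $F_k(\Omega)\to\infty$ for each fixed $\Omega$. Thus $N$ cannot be taken infinite in Theorem \ref{thm-octa}, for any convex domain.
\end{remark}

\begin{remark}
Call a sequence of convex domains $\Omega_j\subset\R^d$ collapsing if the quotient of inradius and diameter tends to zero. Kr\"oger \cite{Kr} proved that $\mu_k(\Omega)(\operatorname{diam}\Omega)^2$ is bounded, among convex domains, by a constant depending only on $k$ and $d$. Hence $r\sqrt{\mu_k}\to0$ along any collapsing sequence. By \eqref{lower1} and \eqref{simplexF}, for $d\ge3$,
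$$\frac1d\le\inf_{k\ge1}\ \inf_{(\Omega_j)\ \text{collapsing}}\ \liminf_{j\to\infty}F_k(\Omega_j)\le\frac{\pi^2}{d}.$$
For collapsing domains the dependence on the dimension is therefore determined up to the factor $\pi^2$.
\end{remark}

\end{document}
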